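# The 2-Token Theorem via an Infinite Chain of Tokens

Claude

*Autonomous unpublished manuscript*

## Abstract

The 2-token theorem of Lehtinen and Prakash states that a parity automaton is history-deterministic exactly when Eve wins the 2-token game on it. Their proof is an induction on the parity index, in which the automaton is repeatedly pruned and relabelled. We give a short proof that uses no such induction and never modifies the automaton.

The main observation is that a winning strategy in the 2-token game can be composed with itself infinitely many times. This lets Eve merge countably many ways of building runs, even if each of them needs a bounded lookahead. The theorem then follows from Büchi's decomposition of ω-regular languages and the Büchi–Landweber theorem.

## 1 Introduction

### 1.1 Summary of the contributions

A nondeterministic automaton is *history-deterministic* (HD) if runs can be built letter by letter, without seeing the future, so that every word of its language gets an accepting run. In the *2-token game*, Eve builds a run in this way while Adam builds the word and two runs of his own. She has to produce an accepting run only if he does. We give a new proof of the main theorem of Prakash's thesis [Pra25], which was obtained jointly with Lehtinen [LP25].

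> **The 2-Token Theorem.** *A nondeterministic parity automaton is history-deterministic if and only if Eve wins the 2-token game on it. Consequently, history-determinism is decidable in* PSPACE, *and in* PTIME *for each fixed number of priorities.*

Our proof of the equivalence uses Ramsey's theorem, König's lemma, and the finite-memory determinacy of ω-regular games. It assumes no earlier result on token games or on history-determinism.

### 1.2 Earlier work

Henzinger and Piterman introduced HD automata and showed how to recognise them in exponential time [HP06]. Kuperberg and Skrzypczak gave a polynomial-time algorithm for coBüchi automata [KS15]. Bagnol and Kuperberg then introduced the 2-token game, proved the theorem for Büchi automata, and conjectured the general case [BK18]. The coBüchi case followed in [BKLS20]. More recently, the upper bound for an unbounded number of priorities was improved to NP [LPS26].

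The only earlier proof of the general case that we know is that of [Pra25, LP25]. It first prunes the automaton so that Eve wins from everywhere, and then climbs the parity index hierarchy using two different induction steps. One step relabels priorities and passes through explorable automata. The other converts the 2-token game into a parity game with a Zielonka tree, and uses the ranks of that game to run a three-stage normalisation until it stabilises. We need none of these constructions. On the other hand, our proof does not produce the normal forms that they provide.

### 1.3 An overview of techniques

A *resolver* assigns a run to each infinite word, and it *covers* a language if it assigns accepting runs to all words of that language. It has *lookahead $k$* if it needs to see at most $k$ letters ahead, and it is *online* if it has lookahead $0$. The proof has two independent parts. The first is the only place where a winning strategy in the 2-token game is used.

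**Theorem A.** *Suppose that Eve wins the 2-token game on $\mathcal A$. If each language in a countable family is covered by a resolver with finite lookahead, then the union of the family is covered by an online resolver.*

Bagnol and Kuperberg nest finitely many copies of a 2-token strategy to win against $k$ tokens [BK18], and Acharya, Jurdziński, and Prakash nest finitely many copies of a 1-token strategy to remove a fixed lookahead [AJP24]. Our new step is to nest infinitely many copies, with no innermost one. This is well defined because Eve moves before Adam's tokens in every round. In particular, Theorem A extends to ω-explorable automata the observation of Hazard and Kuperberg that the 2-token theorem holds for explorable ones [HK23].

The second part involves no games. By Büchi's argument [Bü62], $L(\mathcal A)$ is a countable union of certain languages $uV^\omega$, which we call *basic*.

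**Theorem B.** *Every regular safety language that is contained in a basic language of $\mathcal A$ is covered by a resolver with finite lookahead.*

To prove it, we cut words into factors from $V$ while reading them. The cutting rule is a classical device from proofs of McNaughton's theorem [Cho74, PP04]. The passage from an unbounded to a bounded lookahead is in the spirit of Holtmann, Kaiser, and Thomas [HKT12].

To combine the two parts, suppose that Adam can stop Eve from covering some basic language. He can then do so with finite memory, and the words he plays form a regular safety language. Theorems A and B allow Eve to cover that language, which is a contradiction. So she can cover each basic language, and by Theorem A she can cover their union. The use of the safety language of Adam's strategy comes from [BHLP24]. It was combined with lookahead in [AJP24] to treat semantically-deterministic Büchi automata, and that argument is the closest precursor of ours.

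### 1.4 Organisation of the paper

Section 2 gives the background. We prove Theorem A in Section 3, Theorem B in Section 4, and the 2-token theorem in Section 5. Section 6, which is not needed for the proof, shows that the theorem fails for infinite automata. We close with open problems in Section 7.

## 2 Background on Games and Automata

Positions are numbered from $0$. For a word or a run $w$, we write $w[i,j)$ for the factor at positions $i,\dots,j-1$.

**Parity automata.** A parity automaton $\mathcal A=(Q,\Sigma,\Delta,q_0)$ has finite sets of states $Q$, letters $\Sigma$, and transitions $\Delta$. Each transition carries a letter and a natural number called its *priority*. A *run* on $w\in\Sigma^\omega$ is an infinite path from $q_0$ labelled by $w$. It is *accepting* if the least priority that it sees infinitely often is even. The set of words with an accepting run is $L(\mathcal A)$.

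As in [Pra25], automata are complete: every state has an outgoing transition on every letter. We fix an automaton $\mathcal A$ from now on.

**The two games.** Both games last infinitely many rounds, and all tokens start at $q_0$.

- In a round of the *HD game*, Adam chooses a letter and Eve moves her token along a transition on that letter. Eve wins if her run is accepting or the word is not in $L(\mathcal A)$. The automaton is *HD* if she has a winning strategy.
- In a round of the *2-token game*, Adam chooses a letter, then Eve moves her token on that letter, and then Adam moves each of his two tokens on that letter. Eve wins if her run is accepting or both of his runs are rejecting.

**Resolvers.** A *resolver* is a function $f$ that maps each $w\in\Sigma^\omega$ to a run $f(w)$ on $w$. Unlike in [Pra25], the term carries no winning requirement. We say that $f$ *covers* $K\subseteq\Sigma^\omega$ if $f(w)$ is accepting for all $w\in K$.

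The resolver $f$ has *lookahead $k$* if, for every $n$, the prefix $f(w)[0,n)$ depends only on $w[0,n+k)$. It has *finite lookahead* if this holds for some $k\in\mathbb N$, and it is *online* if this holds for $k=0$. Online resolvers correspond to Eve's strategies in the HD game. Hence $\mathcal A$ is HD if and only if some online resolver covers $L(\mathcal A)$.

**Finite memory.** A *finite-memory strategy* chooses its moves from the current position and a memory state. The memory state ranges over a finite set and is updated deterministically after each move.

**Theorem 2.1** ([BL69])**.** *In every two-player turn-based game with a finite arena and an ω-regular winning condition, one of the players has a finite-memory winning strategy.*

A *regular safety language* is the set of labels of the infinite paths from a designated initial vertex in a finite graph whose edges are labelled by letters.

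**Basic languages.** The *type* of a finite word $v$ is the set of triples $(p,c,q)$ such that $v$ labels a path from $p$ to $q$ whose least priority is $c$. We take $c=\infty$ for the empty path. Write $v\approx v'$ if $v$ and $v'$ have the same type.

There are finitely many types, and the type of a concatenation is determined by the types of its factors. Thus $\approx$ is a congruence of finite index, and its classes are regular languages.

**Definition 2.2.** A *basic language* of $\mathcal A$ is a language $uV^\omega$, where $u\in\Sigma^*$ and $V$ is a $\approx$-class with $VV\subseteq V$, such that for some state $q$ and even priority $c$:

1. the word $u$ labels a path from $q_0$ to $q$;
2. every word in $V$ labels a cycle on $q$ whose least priority is $c$.

The words in $V$ are nonempty by the second condition. There are countably many basic languages, and each of them is ω-regular.

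**Lemma 2.3** (following [Bü62])**.** *$L(\mathcal A)$ is the union of the basic languages of $\mathcal A$.*

*Proof.* A word in a basic language has an accepting run, obtained by concatenating the path and the cycles of Definition 2.2.

Conversely, let $\rho$ be an accepting run on $w$, and let $c$ be the least priority that it sees infinitely often. Choose infinitely many positions at which $\rho$ is in the same state $q$, such that the least priority of $\rho$ between any two of them is $c$. Colour each pair $i<j$ of these positions by the type of $w[i,j)$. By Ramsey's theorem, there are positions $n_0<n_1<\cdots$ among them such that all the words $w[n_i,n_j)$ with $i<j$ lie in a single class $V$.

The type of these words contains $(q,c,q)$. Moreover, $V$ contains $w[n_0,n_1)$, $w[n_1,n_2)$, and their concatenation, so $VV\subseteq V$ because $\approx$ is a congruence. Hence $w[0,n_0)\,V^\omega$ is a basic language, and it contains $w$. ∎

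## 3 An Infinite Chain of Tokens

In this section, we prove Theorem A. Given resolvers $f_0,f_1,\dots$, we build runs $t_0,t_1,\dots$ such that $t_i$ plays the 2-token game against $f_i$ and $t_{i+1}$:

$$
\begin{array}{ccccccc}
t_0&\longleftarrow&t_1&\longleftarrow&t_2&\longleftarrow&\cdots\\
\uparrow&&\uparrow&&\uparrow&&\\
f_0&&f_1&&f_2&&
\end{array}
$$

Acceptance propagates along the arrows, and each step to the left removes one letter of lookahead.

**Theorem A.** *Suppose that Eve wins the 2-token game on $\mathcal A$. If each language in a countable family is covered by a resolver with finite lookahead, then the union of the family is covered by an online resolver.*

*Proof.* Choose such a resolver for each language of the family. A resolver with lookahead $k$ also has every larger lookahead. So, by padding with an arbitrary online resolver, we can arrange the chosen resolvers in a sequence $f_0,f_1,\dots$ in which $f_i$ has lookahead $i$. Fix a winning strategy $\sigma$ for Eve in the 2-token game.

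For a word $w$, we construct runs $t_0(w),t_1(w),\dots$ on $w$ with the following property.

> $(\ast)$ For every $i$, the run $t_i(w)$ is Eve's run when she follows $\sigma$ and Adam plays the word $w$ with the two runs $f_i(w)$ and $t_{i+1}(w)$.

We construct all these runs simultaneously, one round at a time. Suppose that the first $n$ transitions of each of them have been defined. In round $n$, Eve moves before Adam's tokens do. Therefore, the move that $\sigma$ prescribes for $t_i(w)$ in this round is determined by

$$
w[0,n+1),\qquad t_i(w)[0,n),\qquad f_i(w)[0,n),\qquad t_{i+1}(w)[0,n). \tag{3.1}
$$

All four are already defined, so we can extend $t_i(w)$ by this move, for every $i$. In the limit, we obtain runs that satisfy $(\ast)$.

*The resolver $t_0$ is online.* We show by induction on $n$ that, for all $i$, the prefix $t_i(w)[0,n)$ depends only on $w[0,n+i)$. This is trivial for $n=0$. The prefix $t_i(w)[0,n+1)$ is determined by the four items in (3.1). Each of these depends only on $w[0,n+1+i)$: the second and fourth by the induction hypothesis, and the third because $f_i$ has lookahead $i$. This completes the induction, and the case $i=0$ says that $t_0$ is online.

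*The resolver $t_0$ covers the union.* If $w$ belongs to the union, then $f_i(w)$ is accepting for some $i$. Since $\sigma$ is winning, $(\ast)$ shows that $t_i(w)$ is accepting. For the same reason, so are $t_{i-1}(w),\dots,t_0(w)$, in turn. ∎

## 4 Finding Cycles with Finite Lookahead

In this section, we prove Theorem B. Fix a basic language $uV^\omega$, with $q$ and $c$ as in Definition 2.2. Fix also a regular safety language $X\subseteq uV^\omega$, given by a finite graph $G$.

To build an accepting run on $ux\in X$, it is enough to cut $x$ into factors from $V$ and to follow a cycle on $q$ for each factor. We will cut at positions that can be recognised from a finite prefix. A *marker* of $x$ is a pair of positions $j<k$ such that

$$
x[0,j)\in V\qquad\text{and}\qquad x[j,k)\in V.
$$

**Lemma 4.1.** *If $(j,k)$ and $(j',k')$ are markers of $x$ with $k\le j'$, then $x[j,j')\in V$.*

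*Proof.* We have $x[j,k)\in V$ and $x[0,k)\in VV\subseteq V$, so $x[j,k)\approx x[0,k)$. Appending $x[k,j')$ to both words gives $x[j,j')\approx x[0,j')$, and the latter is in $V$. ∎

We next show that markers occur with bounded gaps.

**Lemma 4.2.** *There is an $N\ge1$ such that, for all $ux\in X$ and $n\in\mathbb N$, the word $x$ has a marker $(j,k)$ with $n\le j<k\le n+N$.*

*Proof.* Consider a vertex $s$ of $G$ and a finite word $y$ such that $uy$ labels a path from the initial vertex to $s$. Call a path from $s$ *marked* if its label has a prefix $zz'$ with $yz\in V$ and $z'\in V$.

Every infinite path from $s$ has a marked finite prefix. Indeed, if its label is $x'$, then $uyx'\in X$, so $yx'=v_1v_2\cdots$ with all $v_i\in V$. We can take $yz=v_1\cdots v_m$ and $z'=v_{m+1}$ for any sufficiently large $m$. By König's lemma, there is therefore a bound such that all paths from $s$ of at least that length are marked.

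Which paths are marked depends only on $s$ and the type of $y$, and there are finitely many such pairs. Hence a single bound $N\geq 1$ works for all of them.

Now take a path of $G$ labelled by $ux$. Let $y=x[0,n)$, and let $s$ be the vertex reached after $uy$. The next $N$ edges form a marked path, and this gives the required marker. ∎

**Theorem B.** *Every regular safety language that is contained in a basic language of $\mathcal A$ is covered by a resolver with finite lookahead.*

*Proof.* Fix a path from $q_0$ to $q$ labelled by $u$. For each $v\in V$, fix a cycle on $q$ labelled by $v$ whose least priority is $c$. Let $N$ be as in Lemma 4.2.

Let $ux\in X$. For each $i\ge1$, let $(j_i,k_i)$ be the lexicographically least marker of $x$ with

$$
(i-1)N\le j_i<k_i\le iN.
$$

This marker exists by Lemma 4.2, and it depends only on $x[0,iN)$. Cut $x$ at the positions $j_1<j_2<\cdots$. The first factor is in $V$ by the definition of a marker. The other factors are in $V$ by Lemma 4.1, since $k_i\le iN\le j_{i+1}$. Let $f(ux)$ be the fixed path for $u$, followed by the fixed cycles for these factors. This run is accepting because $c$ is even.

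We check that $f$ has lookahead $2N$ on $X$. Its first $|u|$ transitions do not depend on $x$. Given $m\geq 0$, let $i\geq 0$ be least such that $m\le iN$. The first $i+1$ factors contain $x[0,m)$, since $m\le iN\le j_{i+1}$. They are determined by $x[0,(i+1)N)$, and $(i+1)N\le m+2N$. Hence the first $|u|+m$ transitions of $f(ux)$ depend only on the first $|u|+m+2N$ letters of $ux$.

It remains to define $f$ outside $X$. Transition number $n$ of $f(w)$ is that of $f(w')$, for any $w'\in X$ that agrees with $w$ on the first $n+1+2N$ letters. Once there is no such $w'$, we continue the run with a default transition, fixed in advance for each state and letter. This gives a resolver with lookahead $2N$ that covers $X$. ∎

## 5 The 2-Token Theorem

We now combine Theorems A and B, and then derive the complexity bounds.

### 5.1 The characterisation

**Theorem 5.1.** *The automaton $\mathcal A$ is HD if and only if Eve wins the 2-token game on $\mathcal A$.*

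*Proof.* If $\mathcal A$ is HD, then Eve wins the 2-token game by following her winning strategy from the HD game. Indeed, if one of Adam's runs is accepting, then his word is in $L(\mathcal A)$, and so her run is accepting.

Conversely, suppose that Eve wins the 2-token game. By Lemma 2.3 and Theorem A, it suffices to show that each basic language $K$ is covered by an online resolver.

Consider the game with the same moves as the HD game, in which Eve wins if her run is accepting or the word is not in $K$. A winning strategy for her gives an online resolver that covers $K$. Assume, towards a contradiction, that she has none. The arena is finite and the winning condition is ω-regular, so Adam has a finite-memory winning strategy $\tau$ by Theorem 2.1.

Let $X$ be the set of words that occur in plays consistent with $\tau$. Since $\tau$ is winning, we have $X\subseteq K$. Moreover, $X$ is a regular safety language. The vertices of its graph are the pairs of a state of Eve's token and a memory state of $\tau$. There is an edge, labelled by Adam's letter, for each round that is possible under $\tau$.

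By Theorem B, some resolver with finite lookahead covers $X$. By Theorem A applied to the family $\{X\}$, so does some online resolver. Let Eve play this online resolver against $\tau$. The resulting word is in $X$, so her run is accepting. This contradicts the assumption that $\tau$ is winning. ∎

### 5.2 The complexity bounds

We use two standard results on games with finite arenas.

1. Suppose that the vertices are coloured and that the winner of a play depends only on the set of colours seen infinitely often. For each fixed number of colours, the winner of such a *Muller game* can be found in polynomial time [Zie98].
2. Suppose that the winning condition is given by a Boolean formula over the atoms "vertex $v$ is visited infinitely often". The winner of such an *Emerson–Lei game* can be found in polynomial space [HD05].

**Theorem 5.2.** *History-determinism of parity automata is decidable in* PSPACE, *and in* PTIME *for each fixed number of priorities.*

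*Proof.* By Theorem 5.1, it suffices to solve the 2-token game. Renumber the priorities, preserving their order and parity, so that they lie in $\{0,\dots,d\}$ with $d$ less than twice the number of priorities.

The game has an arena of polynomial size, with vertices $Q^3$, $Q^3\times\Sigma$, $\Delta\times Q^2$, and $\Delta^3$ recording the four stages of a round. Colour each vertex in $\Delta^3$ by the priorities of its three transitions, and colour all other vertices by $(d,d,d)$. This gives a Muller game with at most $(d+1)^3$ colours, so the first result yields the PTIME bound.

The run of a given token is accepting if and only if, for some even $c$, it sees $c$ infinitely often and sees no smaller priority infinitely often. This is expressed by a formula of polynomial size over the vertices in $\Delta^3$. Eve's winning condition is a Boolean combination of three such formulas, so the second result yields the PSPACE bound. ∎

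Theorems 5.1 and 5.2 together are the 2-token theorem.

## 6 When the Automaton is not Finite

The proof of Theorem A works for any state space and any acceptance condition, but the rest of the argument uses the finiteness of $\mathcal A$. The following example shows that some such assumption is necessary. It gives a negative answer to Open Problem 5 of [Pra25].

**Proposition 6.1.** *There is a finitely branching automaton with countably many states and priorities $1$ and $2$ on which Eve wins the 2-token game, but which is not HD.*

*Proof.* Split each word in $\{0,1\}^\omega$ into consecutive blocks, where block $n\geq 1$ has length $n$. A run keeps a counter $k$, which starts at $1$. On reading the $k$-th letter of block $n$, it nondeterministically names a set of at most $k$ words of length $n$. If the block turns out not to be in this set, then the last transition of the block has priority $1$ and increments $k$. All other transitions have priority $2$. Note that $k\le n$ during block $n$, and that a run is accepting exactly when its counter is bounded.

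Every word is accepted, by a run that always guesses the block correctly. In the HD game, Adam waits in each block until Eve has named her set. Whenever $2^{n-k}>k$, he then completes the block to a word outside that set. This forces her counter to be unbounded, so the automaton is not HD.

In the 2-token game, when Eve's counter is $k$, she names the union of the sets named in the current block by those tokens of Adam whose counters are at most $k/2$. These sets were named in earlier rounds, and their union has at most $k$ elements. Suppose that one of Adam's runs is accepting. From some block onwards, its counter has a constant value $k'$ and its sets contain the actual blocks. From then on, Eve's counter cannot increase once it is at least $2k'$. Hence her run is accepting. ∎

## 7 Open Problems

Our proof obtains Eve's strategy from determinacy and an infinite chain of tokens, so it gives little information on the structure of HD automata. We do not know whether the method also simplifies the finer results in the area.

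**Open Problem 1.** *Does this approach give a shorter proof that history-determinism of parity automata is in* NP [LPS26]*?*

Theorem A is available for all infinite-state systems, while Proposition 6.1 shows that it is not enough on its own.

**Open Problem 2.** *For which natural classes of infinite-state systems does the 2-token game characterise history-determinism?*
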